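\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\VV}{{\mathbb V}}
\newcommand{\WW}{{\mathbb W}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\ratl}{\dashrightarrow}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}

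\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{\textbf{.}}{.5em}{\thmnote{#3}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
{\theoremstyle{citing}\newtheorem*{custom}{}}
\numberwithin{equation}{section}

\title[Q.E.D. equivalence in positive Kodaira dimension]{On Q.E.D. equivalence for varieties of positive Kodaira dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the projective manifolds of dimension $n\geq 6$ and of any given positive Kodaira dimension form infinitely many classes for Catanese's Q.E.D. equivalence. In Kodaira dimension one this already happens for $n=5$.
\end{abstract}

\maketitle

\section{Introduction}

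There are infinitely many families of curves of genus at least two, but they become a single class once we allow \'etale covers as well as deformations. Catanese \cite{Ca07} proposed a classification of the same coarse kind in every dimension. \emph{Algebraic Q.E.D. equivalence} is the equivalence relation on complete complex varieties with canonical singularities generated by
\begin{itemize}
\item birational maps,
\item flat proper algebraic families over a connected base, all of whose fibres have canonical singularities,
\item quasi-\'etale morphisms, that is, surjective morphisms which are \'etale in codimension one.
\end{itemize}
The dimension $n$ and the Kodaira dimension $\kappa$ are invariants. Catanese asked whether they are the only ones. More generally, one would like to determine the classes with given $n$ and $\kappa$, see \cite[Question 9]{BCP}.

For surfaces with $\kappa\leq 1$ there are no other invariants \cite{Ca07}. In particular, all properly elliptic surfaces are equivalent. Surfaces of general type, on the other hand, form infinitely many classes, by \cite{Ca07} and Grunewald's appendix to it. We know of no answer in the literature for $0<\kappa<n$ and $n\geq 3$. Here we answer the question in every positive Kodaira dimension, apart from five pairs $(n,\kappa)$.

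\begin{custom}[Theorem \ref{thm main}]
Let $1\leq \kappa\leq n$ be integers with $\kappa\leq n-4$ or $\kappa\geq 3$. Then there are infinitely many projective manifolds of dimension $n$ and Kodaira dimension $\kappa$, no two of which are Q.E.D. equivalent.
\end{custom}

\begin{corollary}
For $n\geq 6$ there are infinitely many Q.E.D. classes in each positive Kodaira dimension. For $n\geq 5$ there are infinitely many in Kodaira dimension one.
\end{corollary}

So Catanese's theorem on properly elliptic surfaces does not extend to higher dimensions. The pairs with $\kappa>0$ that we do not decide are $(3,1)$, $(4,1)$, $(3,2)$, $(4,2)$ and $(5,2)$. We make no claim about $\kappa\leq 0$.

It is not enough to exhibit rigid varieties. One may pass to a quotient, contract or extract crepant divisors, smooth the resulting singularities and take a new cover. This is how an abelian surface is connected to a quartic surface. We therefore look for a structure on a quasi-\'etale cover of a minimal model which is preserved by the inertia group of every crepant divisor. Such a structure lives on a cover which is \'etale in codimension two, and this cover survives birational modifications and deformations. Theorem \ref{thm criterion} makes this precise.

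For small $\kappa$ the structure is an action of one of Mumford's families of abelian fourfolds over a Shimura curve \cite{Mu69}. In section \ref{sec quaternion} we choose such a family $\sA\to S$ for each of infinitely many primes $p$.

\begin{custom}[Theorem \ref{thm action}]
The following property is a Q.E.D. invariant: some quasi-\'etale cover of a minimal model has a non-constant morphism to $S$, and $\sA$ acts on it over $S$ with finite stabilizers.
\end{custom}

The rigidity of Mumford's families is well known, see \cite{VZ04}. The further ingredient is a lower bound for the ages, in the sense of the Reid--Tai criterion \cite{Re87}, of their automorphisms. For $\kappa\geq3$ we use instead fibrations over quaternionic quotients of a polydisc (Theorem \ref{thm fibration}). The idea of separating Q.E.D. classes by such quotients is that of Catanese and Grunewald.

\section{Minimal models}\label{sec minimal}

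\subsection{Notations and conventions}
We work over $\C$. The log discrepancy of a divisor $E$ over $X$ is denoted by $A_X(E)$. If $X$ has canonical singularities, we call $E$ \emph{crepant} when $A_X(E)=1$. This includes the prime divisors on $X$.

By a \emph{minimal model} we mean a projective variety with canonical singularities and semiample canonical divisor. Birational minimal models have the same log discrepancies. A \emph{family of minimal models} is a flat projective morphism to a smooth connected curve, whose fibres are varieties with canonical singularities and whose canonical divisor is relatively semiample.

A \emph{cover} is a finite quasi-\'etale morphism of normal varieties. A cover of a minimal model is a minimal model. Let $P\to Z$ be a Galois cover and let $F$ be a divisor over $P$ lying over a divisor $E$ over $Z$. The inertia group of $F$ is cyclic, and if $e$ is its order then
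\begin{equation}\label{eq hurwitz}
A_P(F)=e\,A_Z(E).
\end{equation}

A complete variety $X$ with canonical singularities is \emph{abundant} if a smooth projective model satisfies $0\leq\kappa=\kappa_\sigma$, where $\kappa_\sigma$ is Nakayama's numerical dimension \cite[Chapter V]{Na04}. Both numbers can be computed from the pullback of $K_X$, and both are invariant under generically finite pullback. Hence the source of a quasi-\'etale morphism is abundant if and only if the target is.

\subsection{Known results}
We use the following facts.
\begin{enumerate}
\item[(F1)] A projective klt pair has a good minimal model if and only if its log canonical divisor satisfies $0\leq\kappa=\kappa_\sigma$ \cite[Theorem 4.3]{GL13}.
\item[(F2)] If the very general fibre of a projective morphism from a smooth variety has a good minimal model, then there is a good minimal model over the base \cite[Theorem 2.12]{HX13}.
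\item[(F3)] Let $\sX\to C$ be flat over a smooth curve, with canonical fibres $X_c$. Then $\sX$ has canonical singularities, and every divisor over $\sX$ other than $X_c$ has log discrepancy at least $1$ for $(\sX,X_c)$ \cite{Ka99}. If the morphism is proper, then the plurigenera of the fibres are constant \cite{Ta07}.
\item[(F4)] If $F$ is projective with canonical singularities and $K_F\sim_\Q0$, then its Albanese map is surjective and becomes a trivial fibration after an isogeny \cite[Theorem 8.3]{Ka85}. Consequently $\Aut^0(F)\to\Alb(F)$ is an isogeny, and $F$ does not dominate a curve of genus at least two.
\item[(F5)] A rational map from a variety with canonical singularities to a projective variety without rational curves is a morphism \cite{HM07}.
\end{enumerate}

\subsection{Reduction to minimal models}
The varieties in a Q.E.D. chain need not be minimal, or even projective. The next two lemmas deal with this.

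\begin{lemma}\label{lemma contraction}
If $X$ is abundant, then there is a birational map to a minimal model $Z$ such that every prime divisor on $Z$ is a divisor on $X$.
\end{lemma}
\begin{proof}
Let $\pi:W\to X$ be a log resolution with $W$ projective, and let $E$ be the reduced exceptional divisor. Then $K_W+\frac12E=\pi^*K_X+E'$, where $E'$ is effective with support $E$. By (F1) the pair $(W,\frac12E)$ has a good minimal model $Z$. The divisor $E$ lies in the stable base locus, so it is contracted, and $K_Z$ is semiample. The negativity lemma \cite[Lemma 3.39]{KM98} gives $A_Z\geq A_X$, so $Z$ has canonical singularities.
\end{proof}

\begin{lemma}\label{lemma family}
Let $\sX\to C$ be a flat proper family of varieties with canonical singularities over a smooth connected curve, and suppose that one fibre $X_0$ is abundant. Then there is a family of minimal models $\sW\to C$ such that $W_c$ is birational to $X_c$ for every $c\in C$.
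\end{lemma}
\begin{proof}
By (F3) all fibres have the same Kodaira dimension $\kappa$. Let $\pi:\sY\to\sX$ be a resolution which is projective over $C$, let $L$ be relatively ample on $\sY$, and let $\sF$ be the reflexive hull of $\pi_*\sO(L)$. As $\sF$ is $S_2$, its restriction to $X_0$ is torsion free of rank one. It therefore embeds into the direct image of a line bundle on a smooth projective model of $X_0$. For very general $t$ and divisible $m$, semicontinuity gives
\[
h^0(Y_t,mK_{Y_t}+L)\leq h^0(X_t,\sF(mK_\sX)|_{X_t})\leq h^0(X_0,\sF(mK_\sX)|_{X_0})=O(m^\kappa).
\]
So $Y_t$ is abundant. By (F1) and (F2), $\sY$ has a good minimal model $\sW$ over $C$.

The negativity lemma gives $A_\sW\geq A_\sX$. By (F3), every divisor other than $X_c$ thus has log discrepancy at least $1$ for $(\sW,W_c)$. A component of $W_c$ has log discrepancy at most $0$. Hence $W_c$ is reduced, irreducible and birational to $X_c$. By adjunction it is normal with canonical singularities.
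\end{proof}

\section{Invariants}\label{sec invariants}

\begin{definition}\label{def stable}
A property $\bP$ of minimal models is \emph{stable} if the following hold.
\begin{enumerate}
\item[(S1)] If $P$ has $\bP$, then so do all covers of $P$ and all minimal models birational to $P$.
\item[(S2)] Let $P\to Z$ be a Galois cover of a minimal model, with group $H$. Let $H_0\subset H$ be the normal subgroup generated by the inertia groups above the crepant divisors over $Z$. If $P$ has $\bP$, then so does $P/H_0$.
\item[(S3)] If one fibre of a family of minimal models has $\bP$, then all fibres do.
\end{enumerate}
A variety has $\bP$ \emph{virtually} if it is birational to a minimal model which has a cover with $\bP$.
\end{definition}

\begin{lemma}\label{lemma good cover}
Let $\bP$ be stable and let $Z$ be a minimal model which has $\bP$ virtually. Then $Z$ has a cover with $\bP$ which is \'etale in codimension two.
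\end{lemma}
\begin{proof}
Some minimal model $Z'$ birational to $Z$ has a cover $P$ with $\bP$. By (S1) we may take it to be Galois. By (S2) we may then assume that it is unramified above all crepant divisors. These are the same for $Z$ and $Z'$. So the normalization $P_0$ of $Z$ in $\C(P)$ is a cover of $Z$, and it has $\bP$ by (S1).

Outside codimension three, $Z$ is locally analytically the product of a manifold and a smooth or Du Val surface germ. The minimal resolution of this product is crepant and simply connected. By purity $P_0$ induces an \'etale cover of it, which must be trivial.
\end{proof}

\begin{theorem}\label{thm criterion}
If $\bP$ is stable, then having $\bP$ virtually is a Q.E.D. invariant.
\end{theorem}
\begin{proof}
Birational invariance is part of the definition.

Let $X_1\to X_2$ be quasi-\'etale, and suppose that one of the two varieties has $\bP$ virtually. Then both are abundant. Choose $X_2\ratl Z_2$ as in Lemma \ref{lemma contraction}. The normalization $Z_1$ of $Z_2$ in $\C(X_1)$ is a cover of $Z_2$. Every cover of $Z_1$ is a cover of $Z_2$, and every cover of $Z_2$ is dominated by a cover of $Z_1$. By Lemma \ref{lemma good cover} and (S1), both varieties have $\bP$ virtually.

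It remains to treat deformations. Two points of a connected base are joined by a chain of curves. By Lemma \ref{lemma family} it suffices to consider a family of minimal models $\sW\to C$ such that $W_0$ has $\bP$ virtually. Let $P_0\to W_0$ be as in Lemma \ref{lemma good cover}. It restricts to an \'etale cover $V_0\to U_0$ of an open subset $\iota:U_0\hookrightarrow W_0$ whose complement has codimension at least three.

The cover $V_0$ extends uniquely to an \'etale cover $V_j$ of the $j$-th infinitesimal neighbourhood of $U_0$. Since $P_0$ is Cohen--Macaulay, we have $\iota_*\sO_{V_0}=\sO_{P_0}$ and $R^1\iota_*\sO_{V_0}=0$. The sequences
\[
0\to\sO_{V_0}\to\sO_{V_j}\to\sO_{V_{j-1}}\to0
\]
therefore stay exact under $\iota_*$. So the algebras $\iota_*\sO_{V_j}$ define a flat formal deformation of $P_0$, finite over the completion of $\sW$ along $W_0$. By Grothendieck's existence theorem and Artin approximation \cite{Ar69}, $P_0\to W_0$ extends to a finite morphism of flat families over an \'etale neighbourhood $C_1$ of $0$. The generic fibre of its source is geometrically integral. There is no horizontal branch divisor, since such a divisor would meet $U_0$.

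Choose a smooth curve $C'$, finite over $C$, whose function field contains $\C(C_1)$. Let $\sP$ be the normalization of $\sW'=\sW\times_CC'$ in the induced field extension. The fibres of $\sW'$ are reduced, so by Abhyankar's lemma we can choose $C'$ such that $\sP\to\sW'$ is \'etale in codimension one. For $c\in C'$ the pair $(\sW',W'_c)$ is plt by (F3), and hence so is $(\sP,P_c)$. The connected fibre $P_c$ is thus normal and irreducible. By purity it is \'etale over the smooth locus of $W'_c$.

We conclude that $\sP\to C'$ is a family of minimal models whose fibres are covers of those of $\sW'$. One of them is $P_0$. By (S3) they all have $\bP$.
\end{proof}

\section{Quaternion algebras}\label{sec quaternion}

\subsection{The algebras}\label{subsec algebras}
For each $d\geq3$, fix a totally real field $k$ of degree $d$ whose Galois closure has group $\mathfrak S_d$. Then $k$ has no non-trivial automorphism, and $\Q$ is its only proper subfield. There are infinitely many primes $p\equiv1\pmod{12}$ which split completely in $k$. We consider quaternion algebras $B$ over $k$ whose ramified finite places are exactly two of the places above $p$. The $\Q$-algebra $B$ determines $p$. We write $B^1$ for the group of elements of reduced norm one, and $\bar G$ for the adjoint $\Q$-group with $\bar G(\Q)=B^*/k^*$.

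\begin{lemma}\label{lemma torsion}
Every $\Q$-automorphism of $\bar G$ is conjugation by some $b\in B^*$. If it is non-trivial and of finite order, then $b$ has reduced trace zero.
\end{lemma}
\begin{proof}
The $\Q$-automorphisms of $\bar G$ are those of the $\Q$-algebra $B$. These fix $k$, so they are inner. If $b$ has order $r$ in $B^*/k^*$, then $\zeta=b\bar b^{-1}$ is a primitive $r$-th root of unity. Suppose that $r>2$. The element $\zeta+\zeta^{-1}\in k$ generates a Galois extension of $\Q$, so it is rational and $r\in\{3,4,6\}$. The places above $p$ then split in $k(\zeta)$, so $k(\zeta)$ does not embed into $B$. Thus $r=2$ and $\bar b=-b$.
\end{proof}

\subsection{Mumford's families}\label{subsec mumford}
We recall the construction of \cite[\S4]{Mu69}. Take $d=3$, and let $B$ be split at the first real place and ramified at the other two. Over each place of $\Q$ the local invariants of $B$ add up to zero. So the corestriction of $B$ to $\Q$ is $\End(V)$ with $\dim_\Q V=8$. We have $V_\C=V_1\otimes V_2\otimes V_3$ with $\dim V_i=2$, and a homomorphism
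\[
\Nm:B^*\to\GL(V),\qquad b\mapsto b_1\otimes b_2\otimes b_3 .
\]
Let $G\subset\GL(V)$ be the connected $\Q$-group which is the image of $B^1$. It acts absolutely irreducibly and preserves an alternating form $\psi$. Over $\R$ its first factor is non-compact and the other two are compact.

Let $\mathfrak X\cong\C\setminus\R$ be the set of complex structures on $V_\R$ which come from the first factor. Each of them is polarized by $\psi$ or by $-\psi$. Choose a torsion free arithmetic group $\Gamma\subset B^1$ and a $\Gamma$-stable lattice $\Lambda\subset V$. We obtain a projective abelian scheme
\[
\sA\to S=\Gamma\backslash\mathfrak X
\]
of relative dimension four. We denote by $\VV$ the variation of Hodge structure given by the first rational homology of its fibres. It is convenient to keep both components of $S$. They are compact curves of genus at least two.

The Lie algebra of a fibre is $\ell\otimes V_2\otimes V_3$ for a non-real line $\ell\subset V_1$. Subgroups of finite index in $\Gamma$ are Zariski dense in $G$. Hence the pullback of $\VV$ by a non-constant morphism from a normal variety is absolutely irreducible. A very general fibre is simple, with Hodge group $G$.

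\subsection{Ages}
Let $h$ be a linear automorphism with $h^e=1$, and let $\varepsilon$ be a primitive $e$-th root of unity. Write the eigenvalues of $h$ as $\varepsilon^{a_i}$ with $0\leq a_i<e$. The \emph{age} of $h$ with respect to $\varepsilon$ is $\sum a_i/e$.

\begin{proposition}\label{prop age}
Let $T$ be a normal projective variety. Let $\sB\to T$ be an abelian scheme whose variation of Hodge structure $\WW$ is a direct sum of pullbacks of $\VV$ by non-constant morphisms $T\to S$. Let $h$ be an automorphism of finite order of $(T,\sB)$ which fixes a point $t\in T$. If $h$ acts non-trivially on $\Lie\sB_t$, then its age there is at least $2$, for every choice of $\varepsilon$.
\end{proposition}
\begin{proof}
The automorphism $h$ permutes the isotypic components of the local system $\WW$. By the theorem of the fixed part, each of them is isomorphic as a variation of Hodge structure to some $s^*\VV\otimes\Q^j$.

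Suppose that $h$ permutes $r\geq2$ components cyclically. Then its eigenvalues include at least four cosets of the group of $r$-th roots of unity, counted with multiplicity. Each coset contributes at least $(r-1)/2$ to the age, and we are done.

Otherwise $h$ acts non-trivially on the stalk $V\otimes\Q^j$ of some component. It normalizes the monodromy group, hence also the algebra $\End(V)\otimes1$ which this group spans. By the Skolem--Noether theorem $h=\gamma\otimes u$ with $\gamma$ and $u$ rational. Moreover $\gamma$ normalizes $G$ and has finite order modulo scalars. By Lemma \ref{lemma torsion} and absolute irreducibility, we may assume that $\gamma=1$, or that $\gamma=\Nm(b)$ with $b$ of trace zero.

If $\gamma=1$, then $u$ is a non-trivial rational matrix of finite order. Its eigenvalues are stable under inversion, so its age is at least $\frac12$. Each of them occurs four times on the Lie algebra.

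Let $\gamma=\Nm(b)$. Each $b_i$ has two opposite, purely imaginary eigenvalues. For $i=2,3$ this holds because $B$ is definite at these places. For $i=1$ it holds because $b_1$ is real of trace zero and preserves the non-real line $\ell$. So the eigenvalues of $\gamma$ on $\ell\otimes V_2\otimes V_3$ are $a,a,-a,-a$ with $a$ purely imaginary. If $j=1$, then $u\in\Q$. The eigenvalues of $h$ are then $i,i,-i,-i$, and the age is $2$. If $j\geq2$, the eigenvalues form at least four pairs $\{\alpha,-\alpha\}$, and each pair contributes at least $\frac12$.
\end{proof}

\section{Actions}\label{sec actions}

Fix one of the families $\sA\to S$ of paragraph \ref{subsec mumford}. We say that a minimal model $P$ has property $\bA_p$ if there are a non-constant morphism $s:P\to S$ and an action $\sA\times_SP\to P$ over $S$ with finite stabilizers. This section proves the following result.

\begin{theorem}\label{thm action}
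The property $\bA_p$ is stable. In particular, having $\bA_p$ virtually is a Q.E.D. invariant.
\end{theorem}

We begin with three lemmas. The second is a relative version of Hanamura's regularization theorem \cite{Ha87}, and its proof uses an argument of Weil \cite{We55}.

\begin{lemma}\label{lemma stabilizer}
Let an abelian scheme $\sB\to T$ act over $T$ on a quasi-projective variety $P$. If one stabilizer is finite, then all are.
\end{lemma}
\begin{proof}
Pull back an ample line bundle by the action $\sB\times_TP\to P$. The stabilizer of $x\in P$ is finite if and only if the result is ample on the fibre of $\sB\times_TP$ over $x$. On an abelian scheme over a connected base, this condition does not depend on the fibre.
\end{proof}

\begin{lemma}\label{lemma regular}
Let $P\to C$ be a family of minimal models, or a minimal model over a point $C$. Let $s:P\to S$ be a morphism. Then every birational action of $\sA$ on $P$ over $S\times C$ is regular.
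\end{lemma}
\begin{proof}
Let $P'\to P$ be a crepant terminalization \cite[Corollary 1.4.3]{BCHM}. The variety $Y=\sA\times_SP'$ is terminal, and $K_Y$ is nef over $S\times C$. So the birational automorphism $\Phi(a,x)=(a,a\cdot x)$ of $Y$ is an isomorphism in codimension one.

Let $D\subset P'$ be a prime divisor, and let $(a_0,x_0)$ be a general point of $\sA\times_SD$. Then $\Phi$ is regular at $(a_0,x_0)$ and $\Phi^{-1}$ is regular at its image. The right hand side of the identity
\[
b\cdot x=(-a)\cdot\bigl((a+b)\cdot x\bigr)
\]
is therefore regular at $(a,b,x)=(a_0,0,x_0)$. So the action is regular at $(0,x_0)$.

It follows that the derivative of the action has no pole along any prime divisor of $P$. As $T_P$ is reflexive, we get a homomorphism $s^*\Lie\sA\to T_P$. The resulting vector fields commute and are tangent to the compact fibres of $P\to S\times C$. They integrate to a holomorphic action of the vector bundle $\Lie\sA$. This agrees with the given action on a non-empty open set, so it factors through $\sA$ and extends the given action.
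\end{proof}

\begin{lemma}\label{lemma orbits}
Let $P$ have $\bA_p$. Then the orbits lie in fibres of the Iitaka fibration, and there is a morphism $f:P\to\sA$ over $S$ which is finite on every orbit.
\end{lemma}
\begin{proof}
For general $y\in s(P)$, the abelian variety $\sA_y$ acts linearly, hence trivially, on $H^0(P_y,mK_{P_y})$. So $K_P$ is numerically trivial on a general orbit, and therefore on all orbits.

Let $\mu$ be the action, and let $L$ and $\theta$ be ample on $P$ and on $\sA$. On the fibres of $\sA\times_SP\to P$, the classes of $\mu^*L$ and $\theta$ are alternating forms invariant under monodromy. They are therefore proportional. Some combination $a\mu^*L-b\theta$ with $a>0$ is algebraically trivial on the fibres, and defines a morphism $P\to\sA^\vee$. On each orbit this is induced by a translate of a polarization. Compose it with an isogeny $\sA^\vee\to\sA$.
\end{proof}

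\begin{proposition}\label{prop S1}
The property $\bA_p$ satisfies \textup{(S1)}.
\end{proposition}
\begin{proof}
For birational minimal models this follows from (F5) and Lemmas \ref{lemma regular} and \ref{lemma stabilizer}. Let $P'\to P$ be a cover of degree $N$. The vector fields of the action lift to $P'$ and integrate to an action of $\Lie\sA$. Local sections of the lattice act by deck transformations, whose orders divide $N!$. After multiplying the vector fields by $N!$ we obtain an action of $\sA$ with finite stabilizers.
\end{proof}

\begin{proposition}\label{prop S2}
The property $\bA_p$ satisfies \textup{(S2)}.
\end{proposition}
\begin{proof}
Let $P\to Z$ and $H$ be as in (S2). We first enlarge $\sA$ to an abelian scheme normalized by $H$. For $g\in H$ put $s_g=s\circ g$, and let $P\to T$ be the Stein factorization of $(s_g)_g:P\to S^H$. Transporting the action by $g$ gives an action of $\sA$ on $P$ along $s_g$. Its orbits are abelian varieties, so they are contracted by every morphism to $S$. We may thus regard it as an action over $T$ of the abelian scheme $s_g^*\sA\to T$. These actions commute, because an abelian subvariety of a connected algebraic group is central. Hence $\prod_gs_g^*\sA$ acts on $P$ over $T$, compatibly with the action of $H$ which permutes the factors.

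Over the generic point of $T$, consider the identity component of the kernel of this action. As $T$ is normal, it extends to an $H$-stable abelian subscheme, by Poincar\'e reducibility and \cite[Proposition I.2.7]{FC90}. Let $\sB$ be the quotient. A faithful action of an abelian variety has finite stabilizers, so by Lemma \ref{lemma stabilizer} all stabilizers of $\sB$ on $P$ are finite. The homomorphism $s^*\sA\to\sB$ has finite kernel, and $\sB$ is as in Proposition \ref{prop age}.

Let $F$ be a divisor over $P$ above a crepant divisor over $Z$. Let $h$ generate its inertia group, let $e$ be the order of $h$, and let $\varepsilon$ be the root of unity by which $h$ acts on the conormal line of $F$. Then $A_P(F)=e$ by \eqref{eq hurwitz}. Let $x\in P$ be a general point of the centre of $F$, and let $t\in T$ be its image. We claim that $h$ acts trivially on $\Lie\sB_t$.

Choose a frame of $\Lie\sB$ near $t$ consisting of eigenvectors of $h$. It gives commuting vector fields $\xi_1,\dots,\xi_r$ near $x$, which are linearly independent at $x$. Choose $r$ eigenfunctions vanishing at $x$ whose differentials at $x$ are dual to the $\xi_i$, and let $Q$ be their common zero locus. The flows give an $h$-equivariant isomorphism of analytic germs
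\[
(P,x)\cong(\C^r,0)\times(Q,x).
\]
The coordinates of $\C^r$ satisfy $h^*z_i=\varepsilon^{a_i}z_i$ with $0\leq a_i<e$, where the $\varepsilon^{a_i}$ are the eigenvalues of $h$ on $\Lie\sB_t$. Hence $\ord_Fz_i\equiv a_i\pmod e$, and $dz_i$ vanishes along $F$ to order at least $a_i$ as a logarithmic form. The germ $Q$ is canonical, so a local generator of a pluricanonical sheaf of $Q$ pulls back to a regular tensor along $F$. Therefore
\[
e=A_P(F)\geq a_1+\dots+a_r .
\]
The age of $h$ is at most $1$, and Proposition \ref{prop age} proves the claim.

So $h$ acts as the identity in a flat trivialization of $\WW$ near $t$. In this trivialization the Hodge structures at $t'$ and at $h(t')$ coincide for all $t'$ near $t$. The same then holds on the subspace $V$ given by $s^*\sA\to\sB$. Thus $s\circ h=s$, and $h$ commutes with the action of $\sA$, first over a neighbourhood of $t$ and then everywhere. Such elements generate $H_0$. So $s$ and the action descend to $P/H_0$.
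\end{proof}

\begin{proposition}\label{prop S3}
The property $\bA_p$ satisfies \textup{(S3)}.
\end{proposition}
\begin{proof}
Let $\sP\to C$ be a family of minimal models of dimension $n$ and Kodaira dimension $\kappa$, and suppose that $P_0$ has $\bA_p$. We first show that $P_t$ has $\bA_p$ for general $t$ in a small disc $\Delta$ around $0$.

Compose a deformation retraction $\sP_\Delta\to P_0$ with the morphism $f$ of Lemma \ref{lemma orbits}. This gives a continuous map $\varphi$ from $\sP_\Delta$ to a component of $\sA$. That component is aspherical, with fundamental group $\Lambda\rtimes\Gamma$. Let $\sP\to\sZ$ be the relative canonical model. Let $Z^\circ\subset Z_t$ be a smooth Zariski open subset over which $P_t$ is a topological fibre bundle $P^\circ\to Z^\circ$, whose fibres $F$ are as in (F4). We may assume that their Albanese varieties form an abelian scheme. We prove four claims.
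\begin{enumerate}
\item The map $\varphi$ sends $\pi_1(F)$ into $\Lambda$.
\item The induced homomorphism $\rho:\pi_1(Z^\circ)\to\Gamma$ has image of finite index.
\item The induced $\rho$-equivariant map $H_1(F,\Q)\to V$ is surjective.
\item There are a non-constant morphism $s_t:Z^\circ\to S$ and an embedding of variations of Hodge structure $s_t^*\VV\hookrightarrow H_1(F,\Q)$.
\end{enumerate}

By (F4), a general fibre of the Iitaka fibration of $P_0$ maps to a point of $S$. The nearby fibres of $\sP\to\sZ$ therefore map into a disc in $S$. For small $t$ some of them lie over $Z^\circ$. This gives (1).

Since $P_0$ is normal, every loop in it can be moved into its smooth locus, and from there into $P_t$. So $\pi_1(P^\circ)\to\pi_1(P_t)\to\pi_1(P_0)$ is surjective. The image of $\pi_1(P_0)$ in $\Gamma$ has finite index, because $s$ is non-constant. This gives (2).

Let $L$ be relatively ample on $\sP$ and let $\theta$ be ample on $\sA$. The number
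\[
K_\sP^{\kappa}\cdot\varphi^*\theta\cdot L^{n-\kappa-1}\cdot[P_t]
\]
does not depend on $t\in\Delta$. It is positive for $t=0$ by Lemma \ref{lemma orbits}. So $\varphi|_F$ is not null-homotopic, and $\pi_1(F)\to\Lambda$ is non-zero. Now (3) follows from (2) and the irreducibility of $V$.

By \cite[Proposition 1.13]{De87}, the $V$-isotypic part of $H_1(F,\Q)$ is a subvariation. Its complexification is the tensor product of a polarizable complex variation on $V_\C$ and a constant Hodge structure. Since $V$ is not unitary, it has at least two Hodge types. The constant factor therefore has only one, and every rational copy of $V$ in $H_1(F,\Q)$ is a subvariation. Its Hodge circles normalize the algebraic monodromy group $G$ \cite[Theorem 1]{An92}. The centralizer of $G$ consists of scalars, so these circles lie in $G(\R)$. The Weil operator induces a Cartan involution of $G$, so each circle is non-trivial in the non-compact factor. It has only two weights on $V_1\otimes V_2\otimes V_3$, so it is trivial in the other factors. The Hodge structures thus belong to $\mathfrak X$. The period map $s_t:Z^\circ\to S$ is algebraic by the big Picard theorem, and it is non-constant by (2). This gives (4).

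By (4) and (F4), over the generic point of $Z^\circ$ there is a homomorphism $s_t^*\sA\to\Aut^0(F)$ with finite kernel. It defines a birational action of $\sA$ on $P_t$. By (F5) and Lemmas \ref{lemma regular} and \ref{lemma stabilizer}, $P_t$ has $\bA_p$.

We now pass to an arbitrary fibre. Pairs consisting of a non-constant morphism $P_t\to S$ and an action with finite stabilizers are parametrized by countably many schemes of finite type over $C$. By the above, one of them dominates $C$. After a finite base change we obtain a rational map $s:\sP\ratl S$ and a birational action of $\sA$ on $\sP$ over $S\times C$. By (F5) and Lemmas \ref{lemma regular} and \ref{lemma stabilizer}, both are regular and all stabilizers are finite. The intersection number $s^*[\mathrm{pt}]\cdot L^{n-1}\cdot P_c$ is constant, so $s$ is non-constant on every fibre $P_c$.
\end{proof}

Propositions \ref{prop S1}, \ref{prop S2} and \ref{prop S3}, together with Theorem \ref{thm criterion}, prove Theorem \ref{thm action}.\qed

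\section{Fibrations}\label{sec fibrations}

Let $d\geq3$, and let $B$ be an algebra as in paragraph \ref{subsec algebras} which is split at all real places. A torsion free arithmetic group $\Gamma\subset B^1$ gives a projective manifold $M=\Gamma\backslash\HH^d$, where $\HH$ is the upper half plane. It has ample canonical bundle and contains no rational curves. Every finite \'etale cover $M'$ of $M$ satisfies $H^1(M',T_{M'})=0$ \cite{MS63}.

We say that a minimal model $P$ has property $\bF_p$ if there is a surjective morphism $f:P\to M$ with $K_P\equiv f^*K_M$. The Stein factorization $g:P\to M'$ of $f$ is then the Iitaka fibration of $P$.

\begin{lemma}\label{lemma cbf}
In this situation $M'\to M$ is \'etale. If the restriction of a divisorial valuation $\ord_F$ of $\C(P)$ to $\C(M')$ is $c\cdot\ord_E$ with $c>0$, then $A_P(F)\geq c\,A_{M'}(E)$.
\end{lemma}
\begin{proof}
We use the canonical bundle formula \cite[Theorem 0.2]{Am04}. On a sufficiently high resolution $\pi:N\to M'$, the class on $M'$ whose pullback is $K_P$ becomes $K_N+D+J$. Here $J$ is nef and $\pi_*D$ is effective. The coefficient of a prime divisor $E$ in $D$ is $1-\inf A_P(F)/c$, the infimum being taken over all $F$ as in the statement.

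Let $R$ be the ramification divisor of $M'\to M$. Then $R+\pi_*D+\pi_*J\equiv0$. Intersecting with a general complete intersection curve gives $R=\pi_*D=0$. So $M'\to M$ is \'etale by purity, and $\pi_*J\equiv0$. By the negativity lemma the nef divisor $J$ is numerically trivial. The exceptional divisors $D$ and $\pi^*K_{M'}-K_N$ are thus numerically equivalent, hence equal. We may assume that $E$ lies on $N$, and the inequality follows.
\end{proof}

\begin{theorem}\label{thm fibration}
The property $\bF_p$ is stable. In particular, having $\bF_p$ virtually is a Q.E.D. invariant.
\end{theorem}
\begin{proof}
Condition (S1) is clear for covers. It holds for birational minimal models because they have the same canonical ring.

For (S2), let $F$, $h$ and $e=A_P(F)$ be as in the proof of Proposition \ref{prop S2}. Suppose that $h$ acts non-trivially on the canonical model $M'$. It fixes the centre of $F$ on $M'$ pointwise. So it lifts to an automorphism of finite order of $\HH^d$ which normalizes $\pi_1(M')$, and hence induces a $\Q$-automorphism of $\bar G$. By Lemma \ref{lemma torsion} this lift is an elliptic involution in each factor. Thus the centre of $F$ is a point, with local coordinates satisfying $h^*z_i=-z_i$. Then $\ord_Fz_i\equiv e/2\pmod e$, and Lemma \ref{lemma cbf} gives
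\[
e=A_P(F)\geq\sum_{i=1}^d\ord_Fz_i\geq\frac{de}{2}>e .
\]
This is absurd. So $H_0$ acts trivially on $M'$, and $f$ descends to $P/H_0$.

For (S3), let $\sP\to C$ be a family of minimal models such that $P_0$ has $\bF_p$. The plurigenera are constant by (F3), so the relative canonical model $\sZ\to C$ is a flat deformation of $M'$. As $M'$ is rigid, this family is trivial over a small disc around $0$. The divisor $K_\sP$ is the pullback of a $\Q$-divisor on $\sZ$. This is numerically equivalent to $K_{M'}$ on the central fibre, hence on all fibres over the disc. So uncountably many fibres of $\sP$ have $\bF_p$.

As in the proof of Proposition \ref{prop S3}, after a finite base change there is a rational map $f:\sP\ratl M$ which exhibits $\bF_p$ on a general fibre. It is a morphism by (F5). The surjectivity of $f|_{P_c}$ and the numerical triviality of $(K_\sP-f^*K_M)|_{P_c}$ are both detected by intersection numbers with an ample class. They therefore hold for all $c$.
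\end{proof}

\section{Equivalence classes}\label{sec classes}

We can now prove the main result.

\begin{theorem}\label{thm main}
Let $1\leq \kappa\leq n$ be integers with $\kappa\leq n-4$ or $\kappa\geq 3$. Then there are infinitely many projective manifolds of dimension $n$ and Kodaira dimension $\kappa$, no two of which are Q.E.D. equivalent.
\end{theorem}

\begin{proof}
Fix an elliptic curve $E$ and a curve $D$ of genus two.

Suppose first that $\kappa\leq n-4$. For each of the primes $p$ of paragraph \ref{subsec algebras}, with $d=3$, let $\sA_p$ be a component of the total space of Mumford's family. Its canonical bundle is the pullback of an ample line bundle on the base curve. Hence
\[
X_p=\sA_p\times D^{\kappa-1}\times E^{n-\kappa-4}
\]
is a smooth minimal model of dimension $n$ and Kodaira dimension $\kappa$, and it has $\bA_p$.

Assume that $X_p$ is Q.E.D. equivalent to $X_q$. By Theorem \ref{thm action} and Lemma \ref{lemma good cover}, $X_p$ has a cover $P$ with $\bA_q$. This cover is \'etale, as $X_p$ is smooth. The Iitaka fibre through a very general point of $P$ is thus an abelian variety isogenous to $A\times E^{n-\kappa-4}$, where $A$ is a very general fibre of $\sA_p$. By Lemma \ref{lemma orbits} it contains an orbit, which is isogenous to a very general fibre $A'$ of the family attached to $q$. Both $A$ and $A'$ are simple fourfolds, so they are isogenous. Their Hodge groups are therefore isomorphic over $\Q$, and so are the two quaternion algebras. Hence $p=q$.

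Suppose now that $\kappa\geq3$. Let $M_p$ be the manifold of section \ref{sec fibrations} for $d=\kappa$, and put
\[
X_p=M_p\times E^{n-\kappa}.
\]
This is a smooth minimal model of dimension $n$ and Kodaira dimension $\kappa$, and it has $\bF_p$. If $X_p$ is Q.E.D. equivalent to $X_q$, then an \'etale cover of $X_p$ has $\bF_q$, by Theorem \ref{thm fibration} and Lemma \ref{lemma good cover}. By Lemma \ref{lemma cbf} its canonical model is an \'etale cover of both $M_p$ and $M_q$. So the two arithmetic lattices are commensurable up to conjugation. Again the $\Q$-groups are isomorphic, and $p=q$.
\end{proof}

\end{document}
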